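\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\J}{\mathcal J}
\newcommand{\Kh}{{\mathsf K}^{1/2}}
\newcommand{\Vol}{\operatorname{Vol}}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\ \rule{4pt}{4pt}\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Supersymmetry of HKT-manifolds\\[3mm] and the Stokes formula}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract}\\
M. Verbitsky proved that the K\"ahler-de Rham superalgebra acts on the $(p,0)$-forms of an HKT-manifold with values in a square root of the canonical bundle. We give a short proof of this theorem. Let $\Lambda$ be the adjoint of multiplication by the HKT-form. The operators $e^{\pm\Lambda}$ convert the Hermitian product of two forms into a wedge product, and one application of the Stokes formula then gives the Kodaira relations in all degrees at once. The proof needs no Hodge star, primitive decomposition, flat model or connection on the tangent bundle. The Hard Lefschetz theorem for harmonic spinors follows.
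\end{quote}

{\small\tableofcontents}

\section{Introduction}\label{intro}

HKT-geometry goes back to P. S. Howe and G. Papadopoulos \cite{HP}. Its Hodge theory was developed by M. Verbitsky \cite{V}, who found that a twisted Dolbeault complex of an HKT-manifold has the same symmetries as the de Rham complex of a K\"ahler manifold. The purpose of this paper is to give a simpler proof of his result.

\subsection{HKT-manifolds and half-forms}

Let $M$ be a manifold of real dimension $4n>0$, with integrable complex structures $I$, $J$, $K=IJ=-JI$ and a metric $h$ which is Hermitian for all three. Types of forms always refer to $I$. Put
\[
\omega_J=h(\cdot,J\cdot),\qquad \omega_K=h(\cdot,K\cdot),\qquad
\Omega=\tfrac12(\omega_J+\sqrt{-1}\,\omega_K).
\]
Then $\Omega$ is a non-degenerate $(2,0)$-form. Following \cite{GP,V}, we call $M$ an {\bf HKT-manifold} when $\partial\Omega=0$.

Write $A=\bigoplus A^p$ for the algebra of smooth $(p,0)$-forms. Let $L$ be multiplication by $\Omega$ on $A$, let $\Lambda$ be its pointwise adjoint, and put $H=[L,\Lambda]$. We let $J$ act on all forms multiplicatively, with $Ja=a\circ J$ on 1-forms, and set $\J\alpha=J\bar\alpha$. The map $\J$ is an antilinear multiplicative isometry. It preserves types, and $\J^2=(-1)^p$ on $p$-forms.

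Define a $(1,0)$-form $\theta$ by $\partial\bar\Omega^n=\theta\wedge\bar\Omega^n$. The canonical bundle $\mathsf K$ is smoothly trivialized by $\Omega^n$. Its square root $\Kh$ is the trivial line bundle with a unit section $\sigma$, where $\sigma^2=\Omega^n$, and with the connection
\[
\nabla\sigma=\tfrac12(\theta+\bar\theta)\otimes\sigma .
\]
We use $\sigma$ to identify the space of {\bf half-forms} $A\otimes\Kh$ with $A$. The differential $\nabla^{1,0}$ and its twist by $\J$ become
\begin{equation}\label{D}
D=\partial+\tfrac12\theta\wedge{},\qquad D_J=\J D\J^{-1}.
\end{equation}
These are the operators ${}^n\partial$, ${}^n\partial_J$ of \cite{V}.\footnote{In \cite{V} the twists are written $-\J\circ{}^n\partial\circ\J$ and $d^c=-I\circ d\circ I$. As usual, we read both as conjugations, which they literally are on forms of odd degree. The opposite convention for $J$ on 1-forms replaces $D_J$ with $-D_J$ and gives the same superalgebra.}

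\subsection{The K\"ahler-de Rham superalgebra and the main theorem}

The {\bf K\"ahler-de Rham superalgebra} is the Lie superalgebra generated by $L,\Lambda,H,d,d^c$ on a K\"ahler manifold. It has a basis
\[
L,\quad \Lambda,\quad H,\quad d,\quad d^c,\quad d^*,\quad d^{c*},\quad \Delta
\]
of degrees $2,-2,0,1,1,-1,-1,0$. Its brackets are $[H,x]=(\deg x)\,x$ and
\begin{equation}\label{table}
\begin{gathered}
{}[L,\Lambda]=H,\qquad \{d,d^*\}=\{d^c,d^{c*}\}=\Delta,\\
[\Lambda,d]=-d^{c*},\quad [\Lambda,d^c]=d^*,\quad
[L,d^*]=d^c,\quad [L,d^{c*}]=-d .
\end{gathered}
\end{equation}
All other pairs of basis vectors supercommute. Braces denote anticommutators, and the signs are those of \cite{Hu}.

\begin{theorem}[\cite{V}, Theorem 1.4 and Subsection 10.1]\label{main}
Let $M$ be an HKT-manifold, compact or not. The Lie superalgebra $\g$ generated by the operators $L,\Lambda,H,D,D_J$ on half-forms is isomorphic to the K\"ahler-de Rham superalgebra. The isomorphism matches the two triples $L,\Lambda,H$. The elements $d,d^c$ correspond to $D,D_J$, the elements $d^*,d^{c*}$ to the formal adjoints $D^*,D_J^*$, and $\Delta$ to the Laplacian $DD^*+D^*D$.
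\end{theorem}

\begin{pf}See Section \ref{susy}.\end{pf}

\begin{corollary}[\cite{V}, Corollary 1.5]
If $M$ is compact, then $H^*(\Kh)$ carries a Lefschetz $SL(2)$-action.
\end{corollary}

\begin{pf}See Theorem \ref{lefschetz}.\end{pf}

\subsection{Earlier proofs and the present one}

The difficulty in Theorem \ref{main} lies in the Kodaira relation
\begin{equation}\label{kod}
[\Lambda,D]=-D_J^*,
\end{equation}
which ties the superalgebra to harmonic forms. The two sides plainly have the same symbol. The problem is to compare their terms of order zero.

In \cite{V}, the operator $[L,\partial^*]$ is compared with its counterpart on a flat hyperk\"ahler manifold. Grothendieck's filtration of differential operators on $A$ reduces the error term to its values in degrees 0 and 1, and these are computed with the Hodge star. Two actions of the superalgebra are then averaged. The algebraic relations are drawn from the quaternionic Dolbeault complex and the $\mathfrak{so}(1,4)$-action on forms.

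A. Smilga \cite{S} obtained the relations among the odd operators in another way, from the Weyl symbols of supercharges written with the spin connection and the Bismut torsion. G. Gentili and N. Tardini \cite{GT} study HKT-manifolds through the Lefschetz spaces of A. Tomassini and X. Wang \cite{TW}. This is an abstract form of A. Weil's method \cite{W}, and rests on the primitive decomposition and on the formula for the star operator on each summand. They quote the formula for $[L,\partial^*]$ from \cite{V}.

We never compute a term of order zero. Instead we use the pointwise identity
\[
\langle e^{\Lambda}\alpha,\,e^{-\Lambda}\J\beta\rangle\Vol
=\bigl[\beta^\top\wedge\alpha\wedge e^\Omega\wedge\bar\Omega^n/n!\bigr]_{\rm top},
\]
where $\top$ reverses the order of factors. It follows in a few lines from the commutator of $\Lambda$ with a 1-form. By the Stokes formula, $D$ is skew-symmetric for the integral of the right hand side. One homogeneous component of this statement is \eqref{kod}.

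The ingredients have a history. The identity above is a form of Wick's formula for anticommuting variables, and its right hand side is built on the Chevalley (or Mukai) pairing. Integration by parts for that pairing underlies M. Gualtieri's Hodge theory of generalized K\"ahler manifolds \cite{Gu}. G. Cavalcanti \cite{C} used exponentials of $L$ and $\Lambda$ to relate $d$ and $[\Lambda,d]$ on a symplectic manifold. Our contribution is the direct derivation of \eqref{kod} from these ideas, which we have not found in the literature. Two short steps are kept from \cite{V}, and are proved again here: differentiating $\bar\Omega^n$ twice in Lemma \ref{square}, and applying $[\Lambda,\cdot]$ to the resulting relations in Section \ref{susy}.

\subsection{Contents}

\begin{itemize}
\item Section \ref{prelim} records the elementary properties of $L,\Lambda,D,D_J$.
\item Section \ref{kodaira} proves the Kodaira relation.
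\item Section \ref{susy} deduces Theorem \ref{main}. Up to this point we use only linear algebra, the calculus of forms on a complex manifold and the Stokes formula.
\item Section \ref{hodge} treats compact manifolds, using the Hodge theorem and Serre duality.
\end{itemize}

\section{Hypercomplex Hermitian manifolds}\label{prelim}

The condition $\partial\Omega=0$ is not needed in this section.

\subsection{The Lefschetz triple}

At a point of $M$, choose an orthonormal basis $e_k,Ie_k,Je_k,Ke_k$, $1\le k\le n$, with dual basis $x_k,y_k,z_k,w_k$. The forms
\[
\xi_k=(x_k+\sqrt{-1}\,y_k)/\sqrt2,\qquad
\J\xi_k=-(z_k+\sqrt{-1}\,w_k)/\sqrt2
\]
are a unitary basis of the $(1,0)$-forms, and
\begin{equation}\label{frame}
\Omega=\sum_k\xi_k\wedge\J\xi_k,\qquad
\Vol=\frac{\Omega^n\wedge\bar\Omega^n}{(n!)^2}.
\end{equation}
In particular, $\J$ fixes $\Omega$ and $\bar\Omega$, and it commutes with $L$ and $\Lambda$. The monomials in this basis are orthonormal for the pointwise Hermitian product $\langle\cdot,\cdot\rangle$, which we take linear in the first argument.

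For $a\in A^1$, let $L_a=a\wedge{}$. Its adjoint $\Lambda_a$ is the odd derivation of $A$ with $\Lambda_ab=\langle b,a\rangle$ for $b\in A^1$.

\begin{lemma}\label{linear}
We have $[\Lambda,L_a]=\Lambda_{\J a}$ and $[\Lambda,\Lambda_a]=0$. The operator $H$ acts on $A^p$ as $p-n$.
\end{lemma}

\begin{pf}
By \eqref{frame}, $\Lambda_a\Omega=\J a$. Hence $[\Lambda_a,L]=L_{\J a}$. Also $[L_a,L]=0$. The adjoints of these two relations give the first assertion. Next,
\[
[H,L_a]=[L,\Lambda_{\J a}]=-L_{\J^2a}=L_a,\qquad H1=-|\Omega|^2=-n,
\]
and the second assertion follows by induction on $p$.
\end{pf}

\subsection{The two differentials}

\begin{lemma}\label{square}
We have $D^2=D_J^2=\{D,D_J\}=0$.
\end{lemma}

\begin{pf}
Put $\partial_J=\J\partial\J^{-1}$, acting on forms of all types. Up to sign, $\J d\J^{-1}=JdJ^{-1}$ is the operator $d^c$ of the complex manifold $(M,J)$, so it anticommutes with $d$. The component of bidegree $(2,0)$ of this relation is $\{\partial,\partial_J\}=0$. Thus, for any constants $s,t$, the odd derivation $\delta=s\partial+t\partial_J$ has square zero.

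Let $\varphi=s\theta+t\J\theta$. Since $\J$ fixes $\bar\Omega$, we have $\delta\bar\Omega^n=\varphi\wedge\bar\Omega^n$, and therefore
\[
0=\delta^2\bar\Omega^n=\delta\varphi\wedge\bar\Omega^n .
\]
As $\delta\varphi$ has type $(2,0)$, it vanishes. We conclude that
\[
(sD+tD_J)^2=(\delta+\tfrac12L_\varphi)^2=\tfrac12\,\delta\varphi\wedge{}=0
\]
for all $s,t$.
\end{pf}

\section{The Kodaira relation}\label{kodaira}

\subsection{The Hermitian product as a wedge product}

Let $\beta\mapsto\beta^\top$ be the linear map which reverses products of 1-forms, so that $\beta^\top=(-1)^{p(p-1)/2}\beta$ for $\beta\in A^p$. Put
\[
\Phi=e^\Omega\wedge\bar\Omega^n/n!,
\]
and write $[\,\cdot\,]_{\rm top}$ for the component of degree $4n$. All exponentials here are finite sums.

\begin{lemma}\label{wick}
For all $\alpha,\beta\in A$,
\begin{equation}\label{wickeq}
\langle e^{\Lambda}\alpha,\,e^{-\Lambda}\J\beta\rangle\Vol
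=[\beta^\top\wedge\alpha\wedge\Phi]_{\rm top}.
\end{equation}
\end{lemma}

\begin{pf}
We work at a point. Both sides are complex bilinear. We claim that each side takes the same value on $(a\wedge\alpha,\beta)$ as on $(\alpha,a\wedge\beta)$, for every $(1,0)$-form $a$. On the right this holds because $(a\wedge\beta)^\top=\beta^\top\wedge a$. On the left, Lemma \ref{linear} and $\J^2a=-a$ give
\[
e^{\Lambda}L_a=(L_a+\Lambda_{\J a})\,e^{\Lambda},\qquad
e^{-\Lambda}L_{\J a}=(L_{\J a}+\Lambda_a)\,e^{-\Lambda},
\]
and the two operators in parentheses are adjoint to each other. This proves the claim.

Moving the factors of $\beta$ across one at a time, we may assume that $\beta=1$. The left hand side is then $\langle\alpha,e^\Omega\rangle\Vol$, and
\[
e^\Omega=\prod_k(1+\xi_k\wedge\J\xi_k).
\]
If $\alpha$ is a product of distinct pairs $\xi_k\wedge\J\xi_k$ (possibly the empty product), both sides equal $\Vol$. If $\alpha$ is a monomial containing exactly one member of some pair, both sides vanish.
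\end{pf}

\subsection{Integration by parts}

Formal adjoints are taken with respect to $(u,v)=\int_M\langle u,v\rangle\Vol$, for compactly supported $u,v\in A$.

\begin{proposition}\label{key}
On an HKT-manifold, $[\Lambda,D]=-D_J^*$.
\end{proposition}

\begin{pf}
Since $\partial\Omega=0$, we have $\partial\Phi=\theta\wedge\Phi$. On multiples of $\Phi$ we have $d=\partial$, because their antiholomorphic degree is maximal. Let $\alpha\in A$ and $\gamma\in A^p$ have compact support. Apply the Leibniz rule, giving one half of $\theta$ to each of $\gamma$ and $\alpha$:
\[
d(\gamma\wedge\alpha\wedge\Phi)
=\bigl(D\gamma\wedge\alpha+(-1)^p\gamma\wedge D\alpha\bigr)\wedge\Phi .
\]
Take $\gamma=\beta^\top$, so that $D\gamma=(-1)^p(D\beta)^\top$. The Stokes formula gives
\[
\int_M[\beta^\top\wedge D\alpha\wedge\Phi]_{\rm top}
=-\int_M[(D\beta)^\top\wedge\alpha\wedge\Phi]_{\rm top}.
\]
By linearity, this holds for inhomogeneous $\beta$ as well. By Lemma \ref{wick} and $\J D=D_J\J$, it says that
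\[
(e^\Lambda D\alpha,\ e^{-\Lambda}\J\beta)=-(e^\Lambda\alpha,\ e^{-\Lambda}D_J\J\beta).
\]
Given compactly supported $u,v\in A$, substitute $\alpha=e^{-\Lambda}u$ and $\J\beta=e^{\Lambda}v$:
\begin{equation}\label{master}
(e^\Lambda De^{-\Lambda}u,\ v)=-(u,\ e^{-\Lambda}D_Je^{\Lambda}v).
\end{equation}
Now let $u\in A^{q+1}$ and $v\in A^q$. Forms of different degrees are orthogonal, and $\Lambda$ has degree $-2$. On the left only the component of degree $-1$ of $e^\Lambda De^{-\Lambda}$ contributes, and it is $[\Lambda,D]$. On the right only the component of degree $+1$ of $e^{-\Lambda}D_Je^\Lambda$ contributes, and it is $D_J$. Hence $([\Lambda,D]u,v)=-(u,D_Jv)$.
\end{pf}

\section{The superalgebra of an HKT-manifold}\label{susy}

We now prove Theorem \ref{main}. Put $\Delta=\{D,D^*\}$. We check that the operators
\begin{equation}\label{eight}
L,\quad\Lambda,\quad H,\quad D,\quad D_J,\quad D^*,\quad D_J^*,\quad\Delta
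\end{equation}
have the brackets of the K\"ahler-de Rham superalgebra and are linearly independent.

\subsection{The commutation relations}

By definition $[L,\Lambda]=H$, and $[H,x]=(\deg x)x$ by Lemma \ref{linear}. The HKT-condition and Proposition \ref{key} give the first line of
\begin{equation}\label{mixed}
\begin{aligned}
{}[L,D]&=0, &\qquad [\Lambda,D]&=-D_J^*,\\
[L,D_J]&=0, & [\Lambda,D_J]&=D^*,\\
[\Lambda,D^*]&=0, & [L,D^*]&=D_J,\\
[\Lambda,D_J^*]&=0, & [L,D_J^*]&=-D.
\end{aligned}
\end{equation}
Conjugation by the isometry $\J$ respects adjoints, fixes $L$ and $\Lambda$, and sends $D$ to $D_J$ and $D_J$ to $-D$. This gives the second line. The last two lines are the adjoints of the first two.

Lemma \ref{square} and its adjoint say that the anticommutators among $D,D_J$ vanish, and so do those among $D^*,D_J^*$. Applying $[\Lambda,\cdot]$ to the three relations of that lemma gives the remaining ones:
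\[
\{D,D_J^*\}=0,\qquad \{D_J,D^*\}=0,\qquad \{D_J,D_J^*\}=\{D,D^*\}=\Delta .
\]
Since $D^2=D_J^2=0$, these two expressions for $\Delta$ show that it commutes with $D$ and $D_J$. Moreover, $[L,\Delta]=\{D,D_J\}=0$. Being formally self-adjoint, $\Delta$ also commutes with $D^*$, $D_J^*$ and $\Lambda$. All the brackets are now verified, and they show that $\g$ is the span of \eqref{eight}.

\subsection{Linear independence}

It suffices to compare operators of equal degree. The operators $L,\Lambda,H$ are non-zero because $n>0$. For a function $f$, we have
\[
[D,f]=L_{\partial f},\qquad [D_J,f]=L_{J\bar\partial f}.
\]
Taking for $f$ a local holomorphic coordinate and then its conjugate, we see that $D$ and $D_J$ are independent. So are their adjoints. Finally, the principal symbol of $\Delta$ at a real covector $\zeta\ne0$ is $\{L_a,\Lambda_a\}=|a|^2\neq0$, where $a=\zeta^{1,0}$. Thus $\Delta$ is elliptic of order two, while $H$ has order zero. Theorem \ref{main} is proved.\ \rule{4pt}{4pt}

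\begin{remark}
Substituting $D^*=\partial^*+\frac12\Lambda_\theta$ and $[L,\Lambda_\theta]=-L_{\J\theta}$ into $[L,D^*]=D_J$, we get
\[
[L,\partial^*]=\partial_J+L_{\J\theta}.
\]
Up to the sign convention for $J$, this is Theorem 8.8 of \cite{V}, whose proof occupies Sections 8 and 9 there.
\end{remark}

\section{Hodge theory for half-forms}\label{hodge}

\subsection{The Lefschetz theorem}

The antilinear bijection $\alpha\mapsto\bar\alpha\otimes\sigma$ carries $D$ to the operator $\nabla^{0,1}$ on $\Kh$-valued $(0,p)$-forms. As $D^2=0$, this operator is a holomorphic structure on $\Kh$. The structure it induces on $\mathsf K$ is the usual one, because $\bar\partial\Omega^n=\bar\theta\wedge\Omega^n$. So $(A,D)$ is the complex conjugate of the Dolbeault complex of $\Kh$. As in \cite{V}, we denote its cohomology by $H^*(\Kh)$.

\begin{theorem}[\cite{V}, Theorem 10.2]\label{lefschetz}
Let $M$ be a compact HKT-manifold, and let $0\le i\le n$.
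\begin{description}
\item[(i)] The space $H^*(\Kh)$ is finite-dimensional and is identified with $\ker\Delta$.
\item[(ii)] The operators $L,\Lambda,H$ and $\J$ commute with $\Delta$, and hence act on $H^*(\Kh)$. The first three define an action of $SL(2)$.
\item[(iii)] The map $L^{n-i}:H^i(\Kh)\to H^{2n-i}(\Kh)$ is an isomorphism.
\item[(iv)] The bilinear form
\[
Q(\alpha,\beta)=\int_M\Omega^{n-i}\wedge\alpha\wedge\beta\wedge\bar\Omega^n
\]
on $H^i(\Kh)$ is non-degenerate. So is the sesquilinear form $Q(\alpha,\J\beta)$.
\end{description}
\end{theorem}

\begin{pf}
Part (i) is the Hodge theorem for the Dolbeault complex of a Hermitian holomorphic bundle on a compact Hermitian manifold \cite[Section 4.1]{Hu}. By Theorem \ref{main}, $\Delta$ is central in $\g$, and $\J\Delta\J^{-1}=\{D_J,D_J^*\}=\Delta$. Hence $\ker\Delta$ is a finite-dimensional $\mathfrak{sl}(2)$-module preserved by $\J$, in which the $p$-forms have weight $p-n$. Any such module integrates to $SL(2)$, and $L^k$ maps its weight space $-k$ isomorphically onto its weight space $k$. This proves (ii) and (iii).

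Serre duality \cite[Section 4.1]{Hu} states that, for a holomorphic bundle $E$ on $(M,I)$, wedge product and integration pair $H^i(E)$ perfectly with $H^{2n-i}(\mathsf K\otimes E^*)$. For $E=\Kh$, the conjugate of this pairing is $\int_M\alpha\wedge\beta\wedge\bar\Omega^n$. Composing it with the isomorphism (iii) gives $Q$. Since $\J$ is bijective on $\ker\Delta$, part (iv) follows.
\end{pf}

\subsection{Harmonic spinors}

The half-forms are the spinors of the spin structure defined by $\Kh$. We have $(D+D^*)^2=\Delta$, so $\ker(D+D^*)=\ker\Delta$ when $M$ is compact. Theorem \ref{lefschetz} therefore gives the $SL(2)$-action on harmonic spinors constructed in \cite{V}. The word ``harmonic'' refers here to the Dirac operator $\sqrt2\,(D+D^*)$. For a non-K\"ahler metric, this operator differs from the Levi-Civita Dirac operator by a torsion term \cite{B,S}.

\end{document}
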